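\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lm}[theo]{Lemma}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\h}{\mathrm{h}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{Extensions of hook Weyl modules by a change of rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formulas of Maliakas and Stergiopoulou for the
integral groups $\Ext^1$ and $\Ext^k$ between the Weyl modules of $GL_n$ with
highest weights $(a,1^b)$ and $(a+k,1^{b-k})$. Both formulas come from one
short exact sequence of complexes, whose middle term is acyclic by a change of
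rings.
\end{abstract}

\section{Introduction}

Our subject is the extension groups between the Weyl modules
$\Delta(\lambda)$ of the integral general linear group. These groups determine
their counterparts in every characteristic through the universal coefficient
theorem, and closed formulas for them are rare. One family where formulas exist
is that of the hooks $\h=(a,1^b)$ and $\h(k)=(a+k,1^{b-k})$, $1\le k\le b$.

Akin \cite{Ak} treated a column against a row. Maliakas \cite{Ma} constructed
projective resolutions of hooks and found $\Ext^k(\Delta(\h),\Delta(\h(k)))$
for $k=1$ and $k=b$. Maliakas and Stergiopoulou \cite{MS}, Theorems 3.5 and
4.1, obtained $\Ext^1$ and $\Ext^k$ for all $k$. They made two separate
computations, with presentation matrices, the straightening law, explicit
generators of auxiliary $\Ext$ groups and Kulkarni's degree reduction
\cite{Ku}. Stergiopoulou \cite{St} carried that method to $\Ext^2$. The work
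closest to ours is that of Raicu and VandeBogert \cite{RV}, Theorem 1.5 and
Section 4. They proved, for strict polynomial functors over any commutative
ring, that all the extension groups between these two hooks depend only on
$a+b$ and $k$. The formulas of \cite{MS} follow easily from this invariance, so
the real task is to prove the invariance simply.

In this note we prove both formulas of \cite{MS} for all $n\ge b+1$ (Theorems
\ref{ext1} and \ref{extk}). On the way we prove the invariance over $\Z$
(Theorem \ref{main}), whose statement is due to \cite{RV}. Our contribution is
the argument of Lemmas \ref{acyclic} and \ref{ses}. We view the complexes that
compute $\Ext$ inside the bar complex of the ring $A=\Gamma[y]/(y^2)$, where
$\Gamma$ is the divided power algebra in one variable. The complexes of two
consecutive pairs of hooks are then the two ends of a short exact sequence, and
the middle term is acyclic because $A$ is free over $\Gamma$. No tableaux,
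explicit cocycles or previously computed $\Ext$ groups are needed.

Like \cite{MS} and \cite{RV}, we start from the resolution of \cite{Ma}, of
which we include a proof. The use of bar complexes for extensions between
exterior and divided powers goes back to \cite{Ak} and was developed by
Touz\'e \cite{To}.

\section{Recollections}

\subsection{Notation}
Throughout, $a\ge1$, $1\le k\le b$, $r=a+b$ and $n\ge b+1$. Let $F$ be the free
abelian group with basis $x_0,\dots,x_{n-1}$. The groups $\Hom$ and $\Ext$ are
taken over the integral Schur algebra $S(n,r)$, unmarked tensor products are
over $\Z$, and $\Z_d=\Z/d\Z$. We write $D_u$ and $\wedge^c$ for the divided and
exterior powers of $F$, and $y_j$ for the copy of $x_j$ in $\wedge^1$. The
Koszul differential of $DF\otimes\wedge F$ is
\[
\theta(f\otimes w)=\sum_j\partial_jf\otimes (y_j\wedge w),
\]
where $\partial_j$ replaces $x_j^{(u)}$ by $x_j^{(u-1)}$ in a monomial, with
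$x_j^{(-1)}=0$. We use two standard facts from representation theory, see
\cite{ABW} for the first and \cite{AB}, Section 2, for the second.

\begin{enumerate}
\item[(K)] The sequence of $S(n,r)$-modules
\[
0\to D_r\xrightarrow{\theta}D_{r-1}\otimes\wedge^1\xrightarrow{\theta}\cdots
\xrightarrow{\theta}\wedge^r\to0
\]
is exact, and $\Delta(r-c,1^c)\simeq\theta(D_{r-c}\otimes\wedge^c)$ for
$0\le c\le b$.

\item[(W)] Let $\alpha=(\alpha_0,\dots,\alpha_m)$, $m<n$, be a sequence of
positive integers with sum $r$. Then
$D(\alpha)=D_{\alpha_0}\otimes\cdots\otimes D_{\alpha_m}$ is projective.
Evaluation at $g_\alpha=x_0^{(\alpha_0)}\otimes\cdots\otimes x_m^{(\alpha_m)}$
identifies $\Hom(D(\alpha),M)$ with the weight space of $M$ of weight
$(\alpha_0,\dots,\alpha_m,0,\dots,0)$, for every $S(n,r)$-module $M$.
\end{enumerate}

\subsection{Bar complexes}
Let $R=\Z\oplus R_+$ be a commutative augmented ring that is free as an abelian
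group, and let $I$ be an ideal of $R$. The normalized bar complex $B(I,R)$ has
terms $B_m(I,R)=I\otimes R_+^{\otimes m}$, $m\ge0$, and differential
\[
\phi(f_0\otimes\cdots\otimes f_m)=\sum_{t=0}^{m-1}(-1)^t
f_0\otimes\cdots\otimes f_tf_{t+1}\otimes\cdots\otimes f_m .
\]
The complex $B(R,R)$ is a free resolution of $\Z$ over $R$, so
$B(I,R)=I\otimes_RB(R,R)$ has homology $\Tor^R_*(I,\Z)$. Any grading of $R$ for
which $I$ and $R_+$ are homogeneous passes to the complex and to $\Tor$.

\subsection{Resolutions of hooks}
Let $R=\bigoplus_u R_u$ be the symmetric algebra of $F^*$, so that
$R_u^*=D_u$. Let $P_i$ be the $\Z$-dual of the degree $r$ part of
$B_{b-i}(R_{\ge a},R)$. Explicitly,
\[
P_i=\bigoplus D(\alpha_0,\dots,\alpha_{b-i}),
\]
summed over the sequences of positive integers with sum $r$ and
$\alpha_0\ge a$. This is zero unless $0\le i\le b$. The differential is the
alternating sum of the comultiplications of the factors.

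\begin{lm}[\cite{Ma}, Theorem 1]\label{res}
$P_*$ is a projective resolution of $\Delta(\h)$.
\end{lm}

\begin{proof}
The terms are projective by (W). Antisymmetrization maps the Koszul resolution
$R\otimes\wedge F^*$ of $\Z$ equivariantly to the bar resolution $B(R,R)$, and
is a homotopy equivalence over $R$ since both are free resolutions. Tensoring
with $R_{\ge a}$ shows that the degree $r$ part of $B(R_{\ge a},R)$ has the
homology of
\[
0\to R_a\otimes\wedge^bF^*\to R_{a+1}\otimes\wedge^{b-1}F^*\to\cdots\to R_r\to0 .
\]
By the dual of (K), this homology is $\Delta(\h)^*$ in degree $b$ and zero
elsewhere. The terms and the homology are free abelian groups of finite rank,
so dualizing gives the claim.
\end{proof}

\section{$\Ext^i(\Delta(\h),\Delta(\h(k)))$}

\subsection{The complexes $B^c(I)$}
Let $\Gamma=\bigoplus_{u\ge0}\Z x^{(u)}$, with
$x^{(u)}x^{(v)}=\binom{u+v}{u}x^{(u+v)}$, and let
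\[
A=\Gamma[y]/(y^2)=\Gamma\oplus\Gamma y .
\]
This ring has two gradings: the monomial $x^{(u)}y^e$ has \emph{weight} $u+e$
and \emph{$y$-degree} $e$. For $s\ge1$ consider the ideals
\[
I_s=\Gamma_{\ge s}\oplus\Gamma_{\ge s-1}\,y,\qquad
J_s=\Gamma_{\ge s}\oplus\Gamma_{\ge s}\,y .
\]
Thus $I_s$ is spanned by the monomials of weight at least $s$, the augmentation
ideal is $A_+=I_1$, and as abelian groups
\begin{equation}\label{split}
I_s=J_s\oplus\Z\,x^{(s-1)}y,\qquad J_s=I_{s+1}\oplus\Z\,x^{(s)} .
\end{equation}
If $I$ is one of these ideals, let $B^c(I)$ be the direct summand of the
complex $B(I,A)$ of total weight $r$ and total $y$-degree $c$.

For $m<n$ we embed $A^{\otimes(m+1)}$ as a subgroup of $DF\otimes\wedge F$ by
\begin{equation}\label{emb}
f_0\otimes\cdots\otimes f_m\mapsto f_0(x_0,y_0)\cdots f_m(x_m,y_m).
\end{equation}
For $s\ge a$ and $m\le b$, this identifies $B^c_m(I_s)$ with the sum of the
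weight spaces of $D_{r-c}\otimes\wedge^c$ for the weights
$(\alpha_0,\dots,\alpha_m,0,\dots,0)$ with $\alpha_0\ge s$ and
$\alpha_1,\dots,\alpha_m\ge1$. For $m>b$ we have $B^c_m(I_s)=0$. Taking weight
spaces in (K), we get for all $m$ and all $s\ge a$ an exact sequence
\begin{equation}\label{kos}
0\to B^0_m(I_s)\xrightarrow{\theta}B^1_m(I_s)\xrightarrow{\theta}
B^2_m(I_s)\xrightarrow{\theta}\cdots .
\end{equation}

\begin{lm}\label{dict}
Let $0\le c\le b$. Then $\theta:B^c(I_a)\to B^{c+1}(I_a)$ is a map of
complexes, and its image $\theta B^c(I_a)$ satisfies
\[
\Ext^i(\Delta(\h),\Delta(r-c,1^c))\simeq H_{b-i}(\theta B^c(I_a)).
\]
\end{lm}

\begin{proof}
By (W) we have $\Hom(P_i,D_{r-c}\otimes\wedge^c)=B^c_{b-i}(I_a)$ for every $c$.
To compare the differentials, let $\beta$ arise from $\alpha$ by merging the
entries $\alpha_t,\alpha_{t+1}$ into their sum. Let $\psi_t$ be the
endomorphism of $F$ that fixes $x_j$ for $j\le t$ and sends $x_j$ to $x_{j-1}$
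for $j>t$. The comultiplication $D(\beta)\to D(\alpha)$ sends $g_\beta$ to
$\psi_t(g_\alpha)$. Module homomorphisms commute with $\psi_t$, so the induced
map of weight spaces is $\psi_t$. Under \eqref{emb}, $\psi_t$ multiplies $f_t$
by $f_{t+1}$, and no sign occurs because the order of the factors is kept.

Hence $\Hom(P_*,D_{r-c}\otimes\wedge^c)=B^c_{b-*}(I_a)$ as complexes, and
$\theta=\Hom(P_*,\theta)$ is a map of complexes. Since $\Hom(P_i,-)$ is exact,
(K) shows that its image is $\Hom(P_*,\Delta(r-c,1^c))$. Now apply Lemma
\ref{res}.
\end{proof}

\subsection{Reduction to one row}
The next two lemmas are the heart of the proof.

\begin{lm}\label{acyclic}
If $c\ge1$ and $s\ge1$, then $H_m(B^c(J_s))=0$ for all $m$.
\end{lm}

\begin{proof}
The ring $A$ is free over $\Gamma$, and $J_s=\Gamma_{\ge s}\otimes_\Gamma A$.
So if $L$ is a graded free resolution of $\Gamma_{\ge s}$ over $\Gamma$, then
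$L\otimes_\Gamma A$ is a bigraded free resolution of $J_s$ over $A$. Therefore
$\Tor^A_*(J_s,\Z)$ is the homology of
$(L\otimes_\Gamma A)\otimes_A\Z=L\otimes_\Gamma\Z$, which lies in $y$-degree
$0$.
\end{proof}

\begin{lm}\label{ses}
If $1\le c\le b$ and $s\ge a$, there is an exact sequence of complexes
\[
0\to\theta B^{c-1}(I_{s+1})\to B^c(J_s)\xrightarrow{\theta}\theta B^c(I_s)\to0,
\]
in which the first map is the inclusion.
\end{lm}

\begin{proof}
The maps are defined because $I_{s+1}\subset J_s\subset I_s\subset I_a$. They
are maps of complexes by Lemma \ref{dict}, and their composite is zero. For
$\eta\in A_+^{\otimes m}$, written in the variables with indices $1,\dots,m$,
the definition of $\theta$ gives
\begin{equation}\label{leib}
\theta(x^{(s)}\otimes\eta)=x^{(s-1)}y\otimes\eta+x^{(s)}\otimes\theta\eta .
\end{equation}
Here $\theta\eta\in A_+^{\otimes m}$, as $\theta$ preserves the weight of each
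factor.

Applying $\theta$ to \eqref{leib} gives
$\theta(x^{(s-1)}y\otimes\eta)=-\theta(x^{(s)}\otimes\theta\eta)$. By the first
equality in \eqref{split}, it follows that $\theta B^c(I_s)=\theta B^c(J_s)$.
This is exactness on the right.

Now let $\omega\in B^c_m(J_s)$ satisfy $\theta\omega=0$. By the second equality
in \eqref{split}, $\omega=\omega'+x^{(s)}\otimes\eta$ with
$\omega'\in B^c_m(I_{s+1})$. By \eqref{leib}, the part of $\theta\omega$ with
first factor $x^{(s-1)}y$ is $x^{(s-1)}y\otimes\eta$, so $\eta=0$. Thus
$\omega\in B^c_m(I_{s+1})$, and \eqref{kos} gives
$\omega\in\theta B^{c-1}_m(I_{s+1})$.
\end{proof}

Let $C=B^0(I_{r-k})$, which is the weight $r$ part of
$B(\Gamma_{\ge r-k},\Gamma)$. A basis of $C_m$ consists of the elements
$[\alpha_0,\dots,\alpha_m]=x^{(\alpha_0)}\otimes\cdots\otimes x^{(\alpha_m)}$,
where the $\alpha_j$ are positive, their sum is $r$, and $\alpha_0\ge r-k$. The
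differential is
\begin{equation}\label{diff}
\phi[\alpha_0,\dots,\alpha_m]=\sum_{t=0}^{m-1}(-1)^t
\binom{\alpha_t+\alpha_{t+1}}{\alpha_t}
[\alpha_0,\dots,\alpha_t+\alpha_{t+1},\dots,\alpha_m].
\end{equation}

\begin{theo}[cf.\ \cite{RV}, Theorem 1.5]\label{main}
If $n\ge b+1$, then $\Ext^i(\Delta(\h),\Delta(\h(k)))\simeq H_{k-i}(C)$ for all
$i$. These groups are finite.
\end{theo}

\begin{proof}
By Lemma \ref{acyclic}, the connecting homomorphisms of the sequences in Lemma
\ref{ses} are isomorphisms. Composing $b-k$ of them, we obtain
\[
H_{b-i}(\theta B^{b-k}(I_a))\simeq H_{b-1-i}(\theta B^{b-k-1}(I_{a+1}))
\simeq\cdots\simeq H_{k-i}(\theta B^0(I_{r-k})).
\]
The first group is $\Ext^i(\Delta(\h),\Delta(\h(k)))$ by Lemma \ref{dict}. The
last is $H_{k-i}(C)$, since $\theta$ is injective on $C$ by \eqref{kos}.

The homology of $\Q\otimes C$ is the weight $r$ part of
$\Tor_*^{\Q[x]}(x^{r-k}\Q[x],\Q)$. It vanishes, because $x^{r-k}\Q[x]$ is free
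on one generator of weight $r-k\ne r$. So the finitely generated groups
$H_m(C)$ are finite.
\end{proof}

It remains to read off the homology at the two ends of $C$.

\section{$\Ext^1(\Delta(\h),\Delta(\h(k)))$}

\begin{theo}[\cite{MS}, Theorem 3.5]\label{ext1}
Let $2\le k\le b$ and $n\ge b+1$. Then $\Ext^1(\Delta(\h),\Delta(\h(k)))$ is
$\Z_2$ when $a+b+k$ is odd, and is zero when $a+b+k$ is even.
\end{theo}

\begin{proof}
By Theorem \ref{main} the group is $H_{k-1}(C)$, a finite subgroup of
$C_{k-1}/\phi C_k$. The quotient by this subgroup embeds in the free abelian
group $C_{k-2}$. Hence $H_{k-1}(C)$ is the torsion subgroup of
$C_{k-1}/\phi C_k$.

The group $C_k$ has the single basis element $[r-k,1,\dots,1]$. By
\eqref{diff}, its image is a combination of $k$ distinct basis elements with
coefficients
\[
r-k+1,\ -2,\ 2,\ \dots,\ (-1)^{k-1}2 .
\]
So the torsion subgroup is cyclic of order $\gcd(r-k+1,2)$. This is $2$ if
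$r+k$ is odd and $1$ otherwise.
\end{proof}

\section{$\Ext^k(\Delta(\h),\Delta(\h(k)))$}

\begin{theo}[\cite{MS}, Theorem 4.1]\label{extk}
Let $1\le k\le b$ and $n\ge b+1$. Then
\[
\Ext^k(\Delta(\h),\Delta(\h(k)))\simeq\Z_{d_k},\qquad
d_k=\gcd\left(\tbinom{a+b}{1},\dots,\tbinom{a+b}{k}\right).
\]
\end{theo}

\begin{proof}
By Theorem \ref{main} the group is $C_0/\phi C_1$. Here $C_0$ has basis $[r]$,
and $C_1$ has basis $[r-j,j]$, $1\le j\le k$. By \eqref{diff},
$\phi[r-j,j]=\binom rj[r]$.
\end{proof}

\begin{remark}
Theorem \ref{main} also gives $\Ext^i(\Delta(\h),\Delta(\h(k)))=0$ for $i>k$,
since $C_{k-i}=0$, and for $i=0$, since $H_k(C)$ is both finite and free.
\end{remark}

Let $\K$ be an infinite field of characteristic $p>0$. Write
$\Delta_\K(\lambda)=\K\otimes\Delta(\lambda)$ and
$S_\K(n,r)=\K\otimes S(n,r)$, and put
$E^i=\Ext^i(\Delta(\h),\Delta(\h(k)))$. The universal coefficient theorem
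(\cite{AB}, Theorem 5.3) provides exact sequences
\[
0\to\K\otimes E^i\to\Ext^i_{S_\K(n,r)}(\Delta_\K(\h),\Delta_\K(\h(k)))
\to\Tor_1^\Z(\K,E^{i+1})\to0 .
\]
Taking $i=0$ and $i=k$ recovers the modular statements of \cite{MS}.

\begin{cor}
Let $n\ge b+1$.
\begin{enumerate}
\item For $2\le k\le b$, the space
$\Hom_{S_\K(n,r)}(\Delta_\K(\h),\Delta_\K(\h(k)))$ has dimension one if $p=2$
and $a+b+k$ is odd, and is zero otherwise.
\item For $1\le k\le b$, the space
$\Ext^k_{S_\K(n,r)}(\Delta_\K(\h),\Delta_\K(\h(k)))$ has dimension one if $p$
divides $d_k$, and is zero otherwise.
\end{enumerate}
\end{cor}

\end{document}
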